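\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\setlist[enumerate]{label={\rm(\roman*)}}

\title{The sharp form of the upper bound for the interval of validity\\ of the anti-maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\lambda_1,\lambda_f)$ be the maximal interval on which all solutions of the Dirichlet problem for $-\Delta_pu=\lambda|u|^{p-2}u+f(x)$, $f\ge0$, are negative. Let $\lambda_f^*$ be the minimum of the Rayleigh quotient under the constraint $\int_\Omega fu\,dx=0$. We prove that $\lambda_f\le\lambda_f^*$ for all $p>1$ and in all dimensions, which solves a problem of Bobkov, Dr\'abek, and Ilyasov. We also determine for which $p$ equality can occur. It never occurs for $p>2$, whereas for every $1<p\le2$ it does occur in every dimension.
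\end{abstract}

\section{Introduction}

Let $p>1$, and let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded $C^{1,\alpha}$ domain. We study the sign of weak solutions of
\begin{equation}\label{D}\tag{$\mathcal D_\lambda$}
\left\{\begin{aligned}
-\Delta_pu&=\lambda|u|^{p-2}u+f(x)&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Unless stated otherwise, $f\in L^\infty(\Omega)$ is nonnegative and nontrivial. We write $\|\cdot\|$ for the $L^p$-norm, $u^\pm=\max\{\pm u,0\}$, and $\psi(X)=|X|^{p-2}X$. The two lowest Dirichlet eigenvalues of $-\Delta_p$ are $\lambda_1<\lambda_2$, and $\varphi_1>0$ is the first eigenfunction with $\|\varphi_1\|=1$. Every second eigenfunction changes sign.

Solutions of \eqref{D} are positive for $\lambda<\lambda_1$. For $\lambda>\lambda_1$ there are no nonnegative solutions, see \cite{AH} and \cite[Lemma 3.2]{BDI}. The \emph{anti-maximum principle} of Cl\'ement \& Peletier \cite{CP} ($p=2$) and Fleckinger et al.\ \cite{FGTT} ($p>1$) provides $\lambda_f>\lambda_1$ such that
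\begin{itemize}[leftmargin=4em]
\item[$(\mathcal{AMP})$] for $\lambda_1<\lambda<\lambda_f$, all solutions of \eqref{D} are negative in $\Omega$.
\end{itemize}
We take $\lambda_f\in(\lambda_1,+\infty]$ as large as possible.

A lower bound on $\lambda_f$ for $p=2$ is given in \cite{FHT}. To bound $\lambda_f$ from above, Bobkov, Dr\'abek, and Ilyasov \cite{BDI} introduced
$$
\lambda_f^*:=\inf\left\{\frac{\|\nabla u\|^p}{\|u\|^p}:\ \int_\Omega fu\,dx=0,\ u\in W_0^{1,p}(\Omega)\setminus\{0\}\right\}.
$$
By \cite[Theorem 1.1]{BDI},
\begin{equation}\label{known}
\lambda_1<\lambda_f^*\le\lambda_2,\qquad\text{and}\qquad\lambda_f<\lambda_f^*\ \text{ whenever }\lambda_f^*<\lambda_2.
\end{equation}
In the remaining case $\lambda_f^*=\lambda_2$, they obtained $\lambda_f\le\lambda_f^*$ if $p=2$ or $N=1$, and left the general case open. They also noted that $\lambda_f=\lambda_2$ if $p=2$ and $f=\varphi_1$. Recently, Bobkov \cite{B} proved that $\lambda_f$ is finite if $f$ vanishes on a nonempty open set, and asked whether it is always finite \cite[Open problem 1.4]{B}.

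Our main result answers both questions and determines the exponents for which the bound is always strict.

\begin{thm}\label{main}
Let $p>1$ and $N\ge1$. Then $\lambda_f\le\lambda_f^*$. Moreover:
\begin{enumerate}
\item If $p>2$, then $\lambda_f<\lambda_f^*$, and in particular $\lambda_f<\lambda_2$, for all $\Omega$ and $f$.
\item If $1<p\le2$, then there are a smooth bounded domain $\Omega\subset\mathbb R^N$ and a smooth $f\ge0$ such that $\lambda_f=\lambda_f^*=\lambda_2$.
\end{enumerate}
\end{thm}

The upper bounds come from two results on sign-changing solutions. The degree argument used in \cite{BDI} for $N=1$ needs a spectral gap to the right of $\lambda_2$. We avoid this by obtaining $\lambda$ as a Lagrange multiplier.

\begin{prop}\label{bif}
Let $p>1$, and let $f\in W^{-1,p'}(\Omega)$ be of arbitrary sign. There are $\nu_n\to\lambda_2$ and sign-changing solutions $u_n$ of $(\mathcal D_{\nu_n})$ such that $\|u_n\|\to\infty$ and $u_n/\|u_n\|$ converges in $W_0^{1,p}(\Omega)$ to a second eigenfunction.
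\end{prop}

\begin{prop}\label{left}
Let $p>2$ and $\lambda_f^*=\lambda_2$. Then \eqref{D} has a sign-changing solution for every $\lambda<\lambda_2$ sufficiently close to $\lambda_2$.
\end{prop}

Most of the work goes into Theorem \ref{main} (ii), where all solutions must be controlled on the whole of $(\lambda_1,\lambda_2)$. For $N\ge2$ we use dumbbells. Write $x=(t,y)\in\mathbb R\times\mathbb R^{N-1}$ and $T=\{|y|<1\}$. Let $D$ be a smooth domain, invariant under orthogonal maps of $y$, such that $D\cap\{t<1\}=T\cap\{t<1\}$. Assume that $D_0=D\cap\{t>0\}$ is bounded and contains a ball of radius $R$. Given a nontrivial $0\le f_0\in C_0^\infty(D_0)$, put
$$
\Omega_L=\{(t,y):(|t|-L,y)\in D\},\qquad f_L(t,y)=f_0(|t|-L,y).
$$

\begin{thm}\label{examples}
Let $1<p<2$. Then $\lambda_f=\lambda_f^*=\lambda_2$ in each of the following cases:
\begin{enumerate}
\item $N=1$, $\Omega$ is an interval, and $f\equiv1$;
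\item $N\ge2$, $R\ge R_0(p,N)$, $\Omega=\Omega_L$, $f=f_L$, and $L$ is a sufficiently large integer.
\end{enumerate}
\end{thm}

Section \ref{sec2} treats a minimization problem related to $\lambda_f^*$. Section \ref{sec3} contains estimates in cylinders and dumbbells, which are needed only for Theorem \ref{examples} (ii). The results stated above are proved in Section \ref{sec4}, and Section \ref{sec5} collects some remarks.

\section{Some properties of the constrained problem}\label{sec2}

Put
$$
H_\lambda(v)=\|\nabla v\|^p-\lambda\|v\|^p,\qquad
\Pi=\Big\{v\in W_0^{1,p}(\Omega):\int_\Omega fv=1\Big\},\qquad m(\lambda)=\inf_\Pi H_\lambda.
$$

\begin{lemma}\label{hyper}
Let $p>1$.
\begin{enumerate}
\item For $\lambda\in(\lambda_1,\lambda_f^*)$, $m(\lambda)$ is negative and attained. If $v$ is a minimizer, then $-|m(\lambda)|^{-1/(p-1)}v$ solves \eqref{D}.
\item $H_{\lambda_f^*}$ is bounded below on $\{v\in\Pi:v\ge0\}$.
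\end{enumerate}
\end{lemma}

\begin{proof}
If $\{v_n\}\subset\Pi$ is unbounded and $H_\lambda(v_n)\le0$, then a subsequence of $v_n/\|v_n\|$ converges weakly to some $w$ with
\begin{equation}\label{rec}
\|w\|=1,\qquad\int_\Omega fw=0,\qquad H_\lambda(w)\le0.
\end{equation}

(i) A multiple of $\varphi_1$ shows that $m(\lambda)<0$. Since \eqref{rec} is impossible for $\lambda<\lambda_f^*$, minimizing sequences are bounded, and a minimizer $v$ exists. It satisfies $-\Delta_pv=\lambda\psi(v)+cf$, and testing with $v$ gives $c=m(\lambda)$.

(ii) Otherwise \eqref{rec} gives a minimizer $w\ge0$ for $\lambda_f^*$. Then $-\Delta_pw=\lambda_f^*w^{p-1}+cf$ for some $c\in\mathbb R$, so $w\in C^1(\Omega)$. We conclude as in \cite[Lemma 3.3]{BDI}. Since $f=0$ a.e.\ in $\{w>0\}$, this set is not all of $\Omega$. Hence it contains a ball whose boundary passes through a zero $x_0\in\Omega$ of $w$. Hopf's lemma \cite{V} gives $\nabla w(x_0)\ne0$, which is impossible at an interior minimum.
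\end{proof}

\begin{lemma}\label{minusinf}
If $p>2$ and $\lambda_f^*=\lambda_2$, then $m(\lambda)\to-\infty$ as $\lambda\nearrow\lambda_2$.
\end{lemma}

\begin{proof}
Let $\varphi_2$ be a second eigenfunction. By \cite[Proposition 1.2]{BDI}, $\lambda_f^*=\lambda_2$ implies $\int_\Omega f\varphi_2=0$. Since $p>2$, the functional $H=H_{\lambda_2}$ is of class $C^2$, and the form $B=H''(\varphi_2)$ satisfies
$$
B(\varphi_2^+,\xi)=p(p-1)\int_\Omega\big(\psi(\nabla\varphi_2^+)\cdot\nabla\xi-\lambda_2\psi(\varphi_2^+)\xi\big).
$$
This vanishes for $\xi=\varphi_2^+$. It does not vanish for all $\xi$, because $\varphi_2^+$ is not a second eigenfunction. Hence $B(h,h)<0$ for some $h=\varphi_2^++\tau\xi$, and
$$
H(\varphi_2+\epsilon h)=\tfrac12\epsilon^2B(h,h)+o(\epsilon^2)<0\quad\text{for small }\epsilon\ne0.
$$
As $\lambda_f^*=\lambda_2$, this forces $\int_\Omega fh\ne0$, and we may assume $h\in\Pi$. Then $h+\varphi_2/\epsilon\in\Pi$ and $H(h+\varphi_2/\epsilon)\le-c\epsilon^{2-p}\to-\infty$ as $\epsilon\searrow0$. Finally, $\limsup_{\lambda\to\lambda_2}m(\lambda)\le H(v)$ for each $v\in\Pi$.
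\end{proof}

\section{Auxiliary results}\label{sec3}

In this section $1<p<2$ and $N\ge2$. We use the following standard facts.
\begin{itemize}
\item[(R)] A bounded solution of $-\Delta_pv=g$ that vanishes on a smooth part of the boundary is bounded in $C^{1,\alpha}$, locally and up to that part, by $C(\sup|v|+\sup|g|^{1/(p-1)})$, \cite{L}.
\item[(H)] A nontrivial $C^1$ function $v\ge0$ with $-\Delta_pv\ge0$ in a domain is positive there. Its normal derivative is nonzero at boundary zeros with an interior tangent ball, \cite{V}.
\item[(P)] If $v\ge0$ and $z>0$ in a domain, then $|\nabla v|^p\ge\psi(\nabla z)\cdot\nabla(v^p/z^{p-1})$, with equality a.e.\ only if $v/z$ is constant, \cite{AH}.
\end{itemize}
By a \emph{$\lambda$-solution on} a closed interval $I$ we mean a function $v\in C^1(I\times\{|y|\le1\})$ that vanishes for $|y|=1$ and satisfies $-\Delta_pv=\lambda\psi(v)$ in the interior.

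\subsection{Solutions in a cylinder}

\begin{lemma}\label{barrier}
There are $\varepsilon_0,\sigma,\theta\in(0,\frac14]$, depending only on $p$ and $N$, such that the following holds for $\lambda,\mu\in[0,\varepsilon_0]$.
\begin{enumerate}
\item There is a $\mu$-solution $E=e^{kt}\Theta(|y|)$ on $\mathbb R$ with $0<\Theta\le1$ in $[0,1)$ and $0<\theta k\le\sigma/2$.
\item Let $v$ be a $\lambda$-solution on a compact interval, $A,K\ge0$, and $t_0\in\mathbb R$. If
\begin{equation}\label{cosh}
v\le K\cosh(\sigma(t-t_0))(2-|y|^2)
\end{equation}
holds at both ends, then it holds throughout. If $\eta\in[0,\frac14]$ and $|\lambda-\mu|\le\varepsilon_0\eta$, the same is true of each of the inequalities
\begin{equation}\label{pow}
v\le AE^{1-\eta}+KE^\theta,\qquad v\ge AE^{1+\eta}-KE^\theta.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $q=-\Theta'/\Theta$ and $Z=(1+q^2)^{(p-2)/2}q$. The function $e^t\Theta(|y|)$ solves $-\Delta_pv=\nu v^{p-1}$ if
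$$
Z'+\frac{N-2}rZ=\Psi(Z)+\nu,\quad Z(0)=0,\qquad\text{where }\Psi(Z)=(p-1)(1+q^2)^{p/2}.
$$
The function $\Psi$ is smooth, increases for $Z\ge0$, and grows like $Z^{p'}$. Let $\nu\in[0,1]$. From $Z(r)=r^{2-N}\int_0^rs^{N-2}(\Psi(Z)+\nu)\,ds$ we see that $Z$ increases and
$$
\Psi(Z)/(N-1)\le Z'\le\Psi(Z)+1.
$$
Thus $Z$ blows up at a finite radius $\varrho(\nu)$, which is continuous in $\nu$, and $q\asymp(\varrho-r)^{-1}$ near it. Therefore $\Theta=\exp(-\int_0^rq)$ tends to zero at $\varrho(\nu)$. The solution is $C^1$ up to the boundary by Caccioppoli's inequality and (R).

Scaling to radius one gives $k=\varrho(\nu)$ and $\mu=\nu\varrho(\nu)^p$. All small $\mu$ arise in this way, with $k$ in a fixed interval $[k_0,k_1]\subset(0,\infty)$. With $\sigma$ chosen below, put $\theta=\min\{1/4,\sigma/(2k_1)\}$. By (H), $\Theta\asymp1-|y|$ and $\nabla E\ne0$ on $\overline T$.

(ii) We first check that the barriers are supersolutions. For $h=\cosh(\sigma t)(2-|y|^2)$ we have
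$$
D^2h=\cosh(\sigma t)\big(\operatorname{diag}(0,-2,\dots,-2)+O(\sigma)\big),\qquad|\nabla h|\le3\cosh(\sigma t).
$$
For small $\sigma$ this gives $-\Delta_ph\ge\frac{p-1}6h^{p-1}$ outside the only critical point, and hence weakly in $T$. We require $\varepsilon_0\le(p-1)/6$.

Next let $g(s)=\pm As^{1\mp\eta}+Ks^\theta$ with $K>0$, and $g_1(s)=sg'(s)$. Then
$$
g-g_1=\eta As^{1\mp\eta}+(1-\theta)Ks^\theta,\qquad-s^2g''\ge\theta(g-g_1),\qquad\eta|g_1|\le2(g-g_1).
$$
Since $\psi\circ g'$ is locally absolutely continuous and $|\nabla E|\ge kE$, we have weakly, with $g$ and $g_1$ evaluated at $E$,
$$
-\Delta_pg(E)\ge\mu\psi(g_1)+(p-1)\theta k^p|g_1|^{p-2}(g-g_1).
$$
On the other hand, $|\psi(a)-\psi(b)|\le2|b|^{p-2}|a-b|$ gives
$$
\lambda\psi(g)-\mu\psi(g_1)\le4\varepsilon_0|g_1|^{p-2}(g-g_1).
$$
So $g(E)$ is a supersolution if $4\varepsilon_0\le(p-1)\theta k_0^p$.

After replacing $v$ by $-v$ in the last case, each of the three inequalities reads $v\le z_0+K\zeta$. Here $z_0+K'\zeta$ is a supersolution for all $K'>0$, and $(v-z_0)/\zeta$ extends continuously by zero to $\partial T$. Suppose that the maximum $K'$ of this quotient exceeds $K$. Then $v\le z:=z_0+K'\zeta$, and the nonempty set $\{v=z\}$ lies in an open set $U$ compactly contained in the open cylinder. We have $-\Delta_pv\le-\Delta_pz$ in $U$ and $v\le z-\epsilon$ on $\partial U$ for some $\epsilon>0$. Weak comparison for $\Delta_p$ gives $v\le z-\epsilon$ in $U$, a contradiction.
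\end{proof}

Taking $K=0$ in \eqref{cosh}, we see that a $\lambda$-solution which has the same sign at both ends keeps that sign between them.

\begin{lemma}\label{upper}
Let $\lambda,\mu\in[0,\varepsilon_0]$ and $|\lambda-\mu|\le L^{-3}$ with $L$ large. Let $v$ be a $\lambda$-solution on $[-L,L]$ with $|v|\le a$ for $t\ge L-2$ and $|v|\le b$ for $t\le2-L$, where $a,b>0$. Then
$$
|v|+|\nabla v|\le C\omega(t)\quad\text{for }|t|\le L-1,\qquad\omega(t):=ae^{k(t-L)}+be^{-k(t+L)},
$$
with $C=C(p,N)$.
\end{lemma}

\begin{proof}
By (R) it suffices to bound $S=\max|v|/\omega$. Let the maximum be attained at $t=t_0$. We may assume $|t_0|\le L-2$. By (R), $|v|\le CS\omega(t_0)\Theta$ at $t=t_0$ and $|v|\le Ca\Theta$ at $t=L-1$. Apply the first inequality in \eqref{pow} to $\pm v$ on $[t_0,L-1]$ with $\eta=L^{-2}$, and argue symmetrically to the left of $t_0$. This gives
$$
|v(t_0\pm r,y)|\le C\omega(t_0)\big(e^{kr}+Se^{\sigma r/2}\big)\quad\text{if }r>0,\ |t_0\pm r|\le L.
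$$
Now use \eqref{cosh} on $[t_0-r,t_0+r]\cap[-L,L]$. If an end of this interval is $\pm L$, then $|v|\le e^{kr}\omega(t_0)$ there. We obtain $S\le Ce^{kr}+CSe^{-\sigma r/2}$, and it remains to fix $r$ large.
\end{proof}

For scalars or vectors $X,Y$, and for $a,s\ge0$, put
$$
M(X,Y)=(\psi(X)-\psi(Y))\cdot(X-Y),\qquad F_a(s)=(a+s)^{p-2}s^2.
$$
It is well known that $M(X,Y)\asymp|\psi(X)-\psi(Y)||X-Y|\asymp F_{|Y|}(|X-Y|)$. The function $F_a$ decreases in $a$, and for $0<\epsilon\le1$,
\begin{equation}\label{young}
F_{\epsilon a}\le\epsilon^{p-2}F_a,\qquad F_a'(s)\le\frac{2F_a(s)}s,\qquad\frac{F_a(s)}s\,s'\le\epsilon F_a(s)+\frac1\epsilon F_a(s').
\end{equation}
For the last inequality, distinguish the cases $s'\le\epsilon s$ and $s'>\epsilon s$.

Let $\Sigma=T\cap\{t=0\}$ and $d=\min\{|t|,1-|y|\}$, and let $\rho$ be the distance to the edge $\{t=0,|y|=1\}$. Put $Q_j=T\cap\{j<t<j+1\}$. We divide $T\cap\{t>0\}$ into \emph{cells}. The cells of \emph{size} $r=1$ are $Q_j$ with $j\ge1$, and $Q_0\cap\{\rho>1/4\}$. The cells of size $r=2^{-i}$, $i\ge3$, are the rings $Q_0\cap\{r<\rho<2r\}$.

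\begin{lemma}\label{poinc}
Let $Q\subset Q_j$ be a cell of size $r$ and $\lambda\in[0,1]$. Let $z$ be a $\lambda$-solution on $[0,j+2]$ which is radial in $y$, positive for $t>0$, and zero for $t=0$. Then every Lipschitz function $w$ vanishing on $\partial T$ satisfies
\begin{equation}\label{poinc1}
\int_QF_{z/r}(|w|/r)\le C\int_QF_{|\nabla z|}(|\nabla w|).
\end{equation}
In particular, $\int_QM(z+w,z)\le C_0\int_QM(\nabla z+\nabla w,\nabla z)$. The constants $C$ and $C_0$ depend only on $p$ and $N$.
\end{lemma}

\begin{proof}
There is $n>0$ such that
\begin{equation}\label{bh}
|\nabla z|\le n\quad\text{and}\quad z\ge cnd\quad\text{in }Q.
\end{equation}
This is the usual boundary Harnack estimate, and we recall its proof. Let $z_0$ be the value of $z$ at a point of $Q$ with $d\asymp r$. Harnack's inequality \cite{Tr} and the radial symmetry give $c(d/r)^Cz_0\le z\le C(d/r)^{-C}z_0$ in a slightly larger cell. Hence a small power of $z/z_0$ has bounded mean on balls of radius $cr$ centred in $\overline Q$. The local supremum estimate for the subsolution obtained by extending $z$ by zero gives $z\le Cz_0$ near $Q$. Then (R) gives $|\nabla z|\le Cz_0/r$, and Hopf's barrier in tangent balls of radius $cr$ gives $z\ge cz_0d/r$.

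Next, for $0\le\beta<1$ and Lipschitz $h$ vanishing on $\partial T$,
\begin{equation}\label{L1}
\int_Q(d/r)^{-\beta}|h|\le C_\beta\,r\int_Q|\nabla h|.
\end{equation}
Indeed, in a bounded Lipschitz domain $W^{1,1}$ embeds into $L^1$ with weight $\operatorname{dist}^{-\beta}$, and Poincar\'e's inequality applies. For the rings, use this in each meridian half-plane and rescale.

Take $h=F_n(|w|/r)$ and $\beta=2-p$. By \eqref{young}, $r|\nabla h|\le2\epsilon h+2\epsilon^{-1}F_n(|\nabla w|)$. As $d\le2r$, the first term can be absorbed for small $\epsilon$. By \eqref{bh} and \eqref{young},
$$
\int_QF_{z/r}(|w|/r)\le C\int_Q(d/r)^{p-2}h\le C\int_QF_n(|\nabla w|)\le C\int_QF_{|\nabla z|}(|\nabla w|).
$$
The last claim follows from $F_z(|w|)=r^pF_{z/r}(|w|/r)$.
\end{proof}

\subsection{Eigenfunctions of the dumbbell}

Let $\Lambda_\ell$ be the first eigenvalue of $D_\ell=D\cap\{t>-\ell\}$, $\ell\ge0$. Decrease $\varepsilon_0$ so that $C_0\varepsilon_0\le1/2$, and choose $R_0$ so that a ball of radius $R_0$ has first eigenvalue $\varepsilon_0$. From now on $R\ge R_0$, so that $\Lambda_\ell\le\varepsilon_0$, and
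$$
\mu:=\lim_{\ell\to\infty}\Lambda_\ell=\inf_{W_0^{1,p}(D)\setminus\{0\}}\frac{\|\nabla v\|^p}{\|v\|^p}.
$$
We fix the corresponding $E$ and $k$. The halves $\Omega_L^\pm=\Omega_L\cap\{\pm t>0\}$ are copies of $D_L$. Let $\varphi$ be the odd extension of a positive first eigenfunction of $\Omega_L^+$. It is radial in $y$, and it is an eigenfunction of $\Omega_L$ with eigenvalue $\Lambda_L$. In particular, $\lambda_2(\Omega_L)\le\Lambda_L$.

\begin{lemma}\label{ground}
There is a positive solution $\phi\in W_0^{1,p}(D)$ of $-\Delta_p\phi=\mu\phi^{p-1}$ such that $\phi/E\to1$ as $t\to-\infty$, uniformly in $y$. If a bounded $v\in W_0^{1,p}(D)$ solves $-\Delta_pv=\mu\psi(v)-\delta f_0$ with $\delta\ge0$, then $\delta=0$ and $v\in\mathbb R\phi$.
\end{lemma}

\begin{proof}
Normalize $\max\varphi=1$. By \eqref{cosh}, $\varphi\le4e^{\sigma(t-L)}$ for $0\le t\le L$. By (R) and (H), a subsequence of $\varphi(t+L,y)$ converges in $C^1_{\rm loc}(\overline D)$ to a positive solution $\phi$ with $\phi+|\nabla\phi|\le Ce^{\sigma t}$. By (P), $H_\mu$ vanishes on $W_0^{1,p}(D)$ only at multiples of $\phi$.

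For the asymptotics we use the comparison technique of Tolksdorf \cite{To}. Let $\underline c(t)$ and $\overline c(t)$ be the infimum and supremum of $\phi/E$ on the section at $t\le0$. They are positive and finite. Since $\phi/E^\theta\to0$ as $t\to-\infty$, we may apply \eqref{pow} with $\eta=0$ and let $K\to0$. This gives $\underline c(t_1)E\le\phi\le\overline c(t_1)E$ for $t\le t_1$. Thus $\overline c(t)$ has a limit $c>0$ as $t\to-\infty$.

Let $\tilde\phi$ be any $C^1_{\rm loc}(\overline T)$-limit of $e^{ks}\phi(t-s,y)$ as $s\to+\infty$. The quotient $\tilde\phi/E$ is continuous on $\overline T$ and attains its maximum $c$. At a maximum point $\nabla\tilde\phi=c\nabla E\ne0$. Near that point, $cE-\tilde\phi\ge0$ is a supersolution of a linear uniformly elliptic equation with H\"older coefficients, so it vanishes there by the strong maximum principle or Hopf's lemma. By connectedness $\tilde\phi=cE$. Hence $\phi/E\to c$, and we divide $\phi$ by $c$.

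For the last claim, note that $H_\mu(v^+)=-\delta\int f_0v^+\le0$. If $v^+\not\equiv0$, then $v$ is a positive multiple of $\phi$ and $\delta=0$. The case $v\equiv0$ is clear. Otherwise $v<0$ by (H). Test with $\phi^p/(|v|+\epsilon)^{p-1}$, use (P), and let $\epsilon\to0$ to get $\delta\int f_0\phi^p|v|^{1-p}\le0$. Thus $\delta=0$ and $H_\mu(v)=0$.
\end{proof}

Henceforth $\max\varphi=\max\phi$, so that $\varphi(t+L,y)\to\phi$ in $C^1_{\rm loc}(\overline D)$ as $L\to\infty$. We claim that
\begin{equation}\label{gap}
0\le\Lambda_L-\mu\le Ce^{-pkL},\qquad0\le\Lambda_L-\lambda_1(\Omega_L)\le Ce^{-pkL}.
\end{equation}
For the first estimate, cut $\phi$ off in $\{-L<t<1-L\}$. For the second, let $h$ be the first eigenfunction of $\Omega_L$ with maximum $1$. It is even, and $\|h\|\ge c$ by (R). Cutting it off in $Q_0$ gives $\Lambda_L-\lambda_1(\Omega_L)\le C\|h\|_{C^1(Q_0)}^p$. This is $O(e^{-p\sigma L})$ by \eqref{cosh} and (R). Therefore Lemma \ref{upper} applies to $h$ and improves the bound to $O(e^{-pkL})$.

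\begin{lemma}\label{ratio}
Along a sequence $\ell\to\infty$, let $v$ be $\lambda$-solutions on $[-\ell,0]$ with $\lambda\in[0,\varepsilon_0]$ and $|\lambda-\mu|\le\ell^{-3}$. Assume that $|v|\le CE$ at $t=-\ell$, and that $v\to a\phi$ locally in $C^1$, where $a\ne0$. Then for every $\epsilon>0$ there is $J$ such that, for large $\ell$,
$$
|v/E-a|\le\epsilon\quad\text{for }-\ell+J\le t\le-J.
$$
\end{lemma}

\begin{proof}
We may assume $a=1$. For small $\tau>0$ choose $J_0>0$ with $|\phi/E-1|<\tau$ at $t=-J_0$. Apply \eqref{pow} on $[-\ell,-J_0]$ with $A=1\pm2\tau$, $\eta=\ell^{-2}$, and $K=C'e^{-(1-\theta)k\ell}$. Since $E^{1\pm\eta}=E+o(1)e^{kt}$ there, we get
$$
e^{-kt}|v-E|\le3\tau+C'e^{-(1-\theta)k(t+\ell)}.
$$
By (R) and interpolation, $e^{-kt}|\nabla(v-E)|$ is as small as we wish on $[-\ell+J,-J]$ if $\tau$ is small and $J$ is large. It remains to use $\Theta\asymp1-|y|$.
\end{proof}

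\begin{lemma}\label{profile}
As $L\to\infty$, $e^{kL}\varphi$ converges in $C^1_{\rm loc}(\overline T)$ to a $\mu$-solution $\Phi$ which is odd in $t$ and positive for $t>0$. Moreover:
\begin{enumerate}
\item Let $V$ be a $\mu$-solution on $\mathbb R$ with $V(t,y)/E(t,y)\to a>0$ and $V(-t,y)/E(t,y)\to-b<0$ uniformly as $t\to+\infty$. Then $V=\sqrt{ab}\,\Phi(t+s,y)$, where $e^{2ks}=a/b$.
\item $\min_{\overline Q}|\nabla\Phi|\ge cr^{-1}\max_{\overline Q}\Phi$ for every cell $Q$ of size $r$, with $c>0$ independent of $Q$.
\item $e^{pkL}(\Lambda_L-\mu)$ has a finite positive limit.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{gap} and Lemmas \ref{upper} and \ref{ratio}, subsequential limits $\Phi$ exist and satisfy $\Phi/E\to1$ as $t\to+\infty$. They are positive for $t>0$ by (H). Fix one of them.

Let $V$ be a $\mu$-solution on an interval with integer ends, and let $V\le\Phi$ at both ends. Testing the two equations with $w=(V-\Phi)^+$ and using Lemma \ref{poinc} on both sides of $\Sigma$, we find
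$$
\int M(\nabla\Phi+\nabla w,\nabla\Phi)=\mu\int M(\Phi+w,\Phi)\le\frac12\int M(\nabla\Phi+\nabla w,\nabla\Phi).
$$
So $V\le\Phi$ throughout. The same holds for the reverse inequality.

(i) Compare $V(t-s',y)/\sqrt{ab}$ with $\Phi$ on $[-j,j]$ for large $j$. It lies below $\Phi$ if $s'>s$ and above $\Phi$ if $s'<s$. This proves (i). In particular, all subsequential limits coincide.

(ii) Comparison on $[0,j]$ gives $c'\Phi(t+s,y)\ge\Phi(t,y)$ for $s,t>0$ and $c'>e^{-ks}$. Hence $\partial_t\Phi\ge k\Phi$ for $t>0$. Together with (H), this shows that $\nabla\Phi\ne0$ on $\overline T\cap\{\rho>0\}$. Thus (ii) holds for each single cell. It holds uniformly for the cells $Q_j$, since $e^{-kj}\Phi(t+j,y)\to E$ locally in $C^1$.

Suppose it fails along rings with $r\to0$. Rescale by $r$ about a point of the edge and divide by $\max_{\overline Q}\Phi$. Estimate \eqref{bh} also holds on $\{r/2<\rho<4r\}$. By (R) and the radial symmetry, we obtain in the limit a positive $p$-harmonic function $h$ of two variables in a quarter annulus. It vanishes on the straight sides and satisfies $\partial_th\ge0$. It also has a critical point, which is interior by (H). But the complex gradient of a planar $p$-harmonic function is quasiregular \cite{M}, hence constant or open. The first alternative makes $h$ constant, and the second contradicts $\partial_th\ge0$.

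(iii) Stretch the part $\{0<t<\epsilon\}$ of $\Omega_L^+$ to length $\epsilon+\tau$. The transplanted $\varphi$ has Rayleigh quotient $\mathcal R(\tau)\ge\Lambda_{L+\tau}$, where $\mathcal R(0)=\Lambda_L$ and
$$
\mathcal R'(0)=\frac1{\epsilon\|\varphi^+\|^p}\int_{\{0<t<\epsilon\}}\big(|\nabla\varphi|^p-p|\nabla\varphi|^{p-2}(\partial_t\varphi)^2-\Lambda_L\varphi^p\big).
$$
With $\epsilon=1$ we have $\mathcal R(\tau)\le(1+C|\tau|)\Lambda_L$ for $|\tau|\le1/2$, so $L\mapsto\Lambda_L$ is Lipschitz for large $L$. At its points of differentiability, $\Lambda_L'=\mathcal R'(0)$. Letting $\epsilon\to0$ gives Hadamard's formula
$$
\Lambda_L'=-(p-1)\|\varphi^+\|^{-p}\int_\Sigma|\nabla\varphi|^p.
$$
Hence $e^{pkL}\Lambda_L'\to-(p-1)\|\phi\|^{-p}\int_\Sigma|\nabla\Phi|^p<0$. Integrate from $L$ to $\infty$.
\end{proof}

\section{Proofs of the main results}\label{sec4}

\subsection{The upper bound}

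\begin{proof}[Proof of Proposition \ref{bif}]
Let $S=\{u\in W_0^{1,p}(\Omega):\|u\|=1\}$, and let $\mathcal P$ be the set of paths in $S$ joining $-\varphi_1$ to $\varphi_1$. Put
$$
I_\epsilon(u)=\|\nabla u\|^p-p\epsilon\langle f,u\rangle,\qquad c_\epsilon=\inf_{\gamma\in\mathcal P}\max_\gamma I_\epsilon.
$$
Cuesta, de Figueiredo, and Gossez \cite[Corollary 3.2]{CFG} proved that $c_0=\lambda_2$. Since $\|\nabla u\|^p\ge\lambda_1$ on $S$, we have $I_\epsilon(u)=(1+O(\epsilon))\|\nabla u\|^p$ uniformly on $S$. Thus $c_\epsilon\to\lambda_2$ and $I_\epsilon(\pm\varphi_1)\to\lambda_1$ as $\epsilon\to0$.

Suppose that $\{w_n\}\subset S$ is bounded and $-\Delta_pw_n-\tau_n\psi(w_n)$ converges in $W^{-1,p'}(\Omega)$ for some numbers $\tau_n$. Testing with $w_n$ shows that $\{\tau_n\}$ is bounded. If $w$ is the weak limit of a subsequence, then $\langle-\Delta_pw_n,w_n-w\rangle\to0$, and so the subsequence converges strongly. In particular, $I_\epsilon|_S$ satisfies the Palais--Smale condition.

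For small $\epsilon>0$ we have $c_\epsilon>\max I_\epsilon(\pm\varphi_1)$. The mountain pass theorem on $C^1$ manifolds \cite[Proposition 2.5]{CFG} then gives a critical point $w_\epsilon$ of $I_\epsilon|_S$ at level $c_\epsilon$. It satisfies $\|\nabla w_\epsilon\|^p\to\lambda_2$ and
$$
-\Delta_pw_\epsilon=\nu_\epsilon\psi(w_\epsilon)+\epsilon f,\qquad\nu_\epsilon=\|\nabla w_\epsilon\|^p-\epsilon\langle f,w_\epsilon\rangle\to\lambda_2.
$$
By the same compactness property, $w_\epsilon$ converges strongly along a sequence $\epsilon\to0$ to a second eigenfunction. Hence $w_\epsilon$ eventually changes sign. The function $\epsilon^{-1/(p-1)}w_\epsilon$ solves $(\mathcal D_{\nu_\epsilon})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{left}]
We have $H_\lambda\ge H_{\lambda_2}$ for $\lambda<\lambda_2$. By Lemmas \ref{hyper} (ii) and \ref{minusinf}, a minimizer for $m(\lambda)$ cannot be nonnegative when $\lambda$ is close to $\lambda_2$. It cannot be nonpositive, since it lies in $\Pi$. Now apply Lemma \ref{hyper} (i).
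\end{proof}

Proposition \ref{bif} gives $\lambda_f\le\lambda_2$. Together with \eqref{known}, this proves $\lambda_f\le\lambda_f^*$. Proposition \ref{left} and \eqref{known} prove Theorem \ref{main} (i). Assertion (ii) is \cite[Lemma 2.1 (v)]{BDI} for $p=2$, and follows from Theorem \ref{examples} for $p<2$. To prove the latter, it now suffices to show that all solutions are negative for $\lambda\in(\lambda_1,\lambda_2)$.

\subsection{The equality cases}

\begin{proof}[Proof of Theorem \ref{examples} {\rm(i)}]
Let $u$ solve \eqref{D} with $f\equiv1$ and $\lambda\in(\lambda_1,\lambda_2)$. Then $(p-1)|u'|^p+\lambda|u|^p+pu$ is a constant $e\ge0$. An interval with first eigenvalue $\lambda$ has length
$$
\ell=\int_0^{\lambda^{-1/p}}g(s)\,ds,\qquad g(s)=2(p-1)^{1/p}(1-\lambda s^p)^{-1/p},
$$
and $\lambda<\lambda_2$ means that $2\ell>|\Omega|$. On a component of $\{\pm u>0\}$, $\xi=|u|$ increases to the positive root of $\lambda\xi^p\pm p\xi=e$ and then decreases. Substituting $s=\xi/r_\pm$, where $r_\pm=(e\mp p\xi)^{1/p}$, we find that the component has length
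$$
\ell_\pm=\int_0^{\lambda^{-1/p}}\frac{g(s)\,ds}{1\pm sr_\pm^{1-p}},\qquad\text{where }r_\pm^p\pm psr_\pm=e.
$$
If $e=0$, then $u\le0$, $u\not\equiv0$, and $\ell_-=p'\ell>|\Omega|$, which is impossible. So $e>0$ and all zeros of $u$ are simple. For fixed $s$ we have $r_->r_+$. Since $p<2$,
$$
(r_-^{p-1}-r_+^{p-1})(r_-+r_+)\le r_-^p-r_+^p=ps(r_-+r_+).
$$
Thus $0<r_-^{p-1}-s\le r_+^{p-1}+s$, and
$$
\frac1{1+sr_+^{1-p}}+\frac1{1-sr_-^{1-p}}=2-\frac s{r_+^{p-1}+s}+\frac s{r_-^{p-1}-s}\ge2.
$$
Hence $\ell_++\ell_-\ge2\ell>|\Omega|$, and $u$ has no interior zero. As $u$ cannot be positive, it is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} {\rm(ii)}]
Suppose that, along a sequence of integers $L\to\infty$, there are $\lambda\in(\lambda_1(\Omega_L),\Lambda_L)$ and solutions $u$ that are not negative everywhere. We usually omit the index $L$ and pass to subsequences freely. By \eqref{gap}, $\lambda-\mu=O(e^{-pkL})$. The function $v=-u/\|u\|_\infty$ satisfies
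\begin{equation}\label{veq}
-\Delta_pv=\lambda\psi(v)-\delta f,\qquad H_\lambda(v^\pm)=\mp\delta\int_\Omega fv^\pm,\qquad\delta=\|u\|_\infty^{1-p}.
\end{equation}
Steps 1--3 show that $v$ is asymptotic to a multiple of $\varphi$. Steps 4--7 exclude this by a second-order expansion, in the spirit of the analysis near $\lambda_1$ in \cite{Ta,DGTU}. We call the sets $\Omega\cap\{\pm t\ge L\}$ the \emph{heads}.

\smallskip
\emph{Step 1. Limits in the heads.} The numbers $\delta$ are bounded. Otherwise $u\to0$ uniformly, hence in $C^1$ by (R), which contradicts \eqref{D}. By \eqref{cosh}, $|v|\le4e^{\sigma(|t|-L)}$ for $|t|\le L$. So (R) and Lemma \ref{ground} give
$$
v(t+L,y)\to a\phi,\qquad v(-t-L,y)\to-b\phi,\qquad(a,b)\ne(0,0).
$$
The convergence holds in $C^1_{\rm loc}(\overline D)$ and in the norm of $L^p(D_L)$.

The function $v$ cannot have the same strict sign in both heads. If it did, it would have this sign in all of $\Omega$, by \eqref{cosh} and (H). But $v>0$ is excluded by assumption, and $v<0$ by $\lambda>\lambda_1$. Hence $ab\ge0$.

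\smallskip
\emph{Step 2. We have $ab\ne0$.} Otherwise we may assume $b=0\ne a$ by symmetry. Define $\beta$ and $\tau$ by
$$
\beta=e^{-2k\tau}=\max\Big\{e^{-2kL},\ \max_{t\le2-L}|v|\Big\}.
$$
Then $\beta\to0$, $\tau\to\infty$, and $\tau\le L$. By Lemma \ref{upper},
\begin{equation}\label{twoexp}
|v|+|\nabla v|\le C\big(e^{k(t-L)}+\beta e^{-k(t+L)}\big)\quad\text{for }|t|\le L-1.
\end{equation}
The first term dominates for $t\ge-\tau$. So Lemma \ref{ratio} applies to $v(t+L,y)$ with $\ell=L+\tau-1$, and gives a fixed $J$ such that
\begin{equation}\label{low}
v/a\ge\tfrac12e^{-kL}E\quad\text{for }J-\tau\le t\le L-J.
\end{equation}
With Step 1, this shows that $v/a>0$ for all $t\ge J-\tau$.

If $a<0$, then $v^+\in W_0^{1,p}(\Omega^-)$ and $H_\lambda(v^+)\le0$. As $\lambda<\Lambda_L$, this gives $u\ge0$, which is impossible. So $a>0$. By \eqref{veq},
$$
\delta\int_\Omega fv^+\le(\lambda-\lambda_1(\Omega))\|v^+\|^p,
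$$
and \eqref{gap} gives $\delta\le Ce^{-pkL}\le C\beta^{p/2}$.

The function $v^-$ is supported in a copy of $\overline D_{L-\tau+J}$. Lemma \ref{profile} (iii) and monotonicity give $\Lambda_\ell-\mu\ge ce^{-pk\ell}$ for all $\ell\ge0$. Since $\tau\to\infty$, we obtain
$$
ce^{-pk(L-\tau)}\|v^-\|^p\le H_\lambda(v^-)\le Ce^{-pkL}\|v^-\|,
$$
that is, $\|v^-\|^{p-1}\le C\beta^{p/2}$. Because $p/2>p-1$, it follows that $\|v^-\|=o(\beta)$ and $\delta=o(\beta^{p-1})$.

By \eqref{twoexp} and the definition of $\beta$, the functions $\beta^{-1}v(-t-L,y)$ are locally bounded in $\overline D$. They therefore converge in $C^1_{\rm loc}(\overline D)$ to a solution $V\ge0$ of $-\Delta_pV=\mu V^{p-1}$. It is nontrivial, by the definition of $\beta$ if $\tau<L$ and by \eqref{low} if $\tau=L$. By (H), $v$ is then positive in both heads, contrary to Step 1.

\smallskip
\emph{Step 3. We have $a=b$.} By symmetry we may assume $a,b>0$. Lemmas \ref{upper}, \ref{ratio}, and \ref{profile} (i) give
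$$
e^{kL}v\to\sqrt{ab}\,\Phi(t+s,y)\quad\text{in }C^1_{\rm loc}(\overline T),\qquad e^{2ks}=a/b.
$$
Fix $\epsilon>0$. By (H) and \eqref{cosh}, for large $L$ we have $v\ge0$ for $t\ge-s+\epsilon$ and $v\le0$ for $t\le-s-\epsilon$. So $v^\pm$ is supported in a copy of $\overline D_{L\pm s+\epsilon}$. By \eqref{veq} and $\lambda<\Lambda_L$,
$$
0=\sum_\pm\frac{H_\lambda(v^\pm)}{\int fv^\pm}\ge\sum_\pm(\Lambda_{L\pm s+\epsilon}-\Lambda_L)\frac{\|v^\pm\|^p}{\int fv^\pm}.
$$
Multiply by $e^{pkL}$, and let $L\to\infty$ and then $\epsilon\to0$. Lemma \ref{profile} (iii) yields
$$
(e^{-pks}-1)a^{p-1}+(e^{pks}-1)b^{p-1}\le0,\qquad\text{that is,}\qquad\cosh(ks)\le\cosh((p-1)ks).
$$
Since $0<p-1<1$, we conclude that $s=0$.

\smallskip
\emph{Step 4. The basic identity.} Replace $v$ by $e^{kL}v/a$ and $\varphi$ by $e^{kL}\varphi$, changing $\delta$ accordingly. Both functions now tend to $\Phi$ in $C^1_{\rm loc}(\overline T)$. Define
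$$
a_\pm=\frac{\int_{\Omega^\pm}fv}{\int_{\Omega^\pm}f\varphi},\qquad z=a_\pm\varphi\ \text{ in }\Omega^\pm,\qquad w=v-z.
$$
Then $a_\pm\to1$, $\int_{\Omega^\pm}fw=0$, and $\|w\|=o(\|\varphi\|)$. Put
$$
\gamma=\Lambda_L-\lambda>0,\quad\kappa=a_+^{p-1}-a_-^{p-1},\quad G=M(\nabla v,\nabla z),\quad G_0=M(v,z),\quad\mathcal G=\int_\Omega G.
$$
For Lipschitz $\xi$ vanishing on $\partial\Omega$, we have
\begin{equation}\label{flux}
\int_{\Omega^\pm}\big(\psi(\nabla z)\cdot\nabla\xi-\Lambda_L\psi(z)\xi\big)=\mp a_\pm^{p-1}\int_\Sigma|\nabla\varphi|^{p-1}\xi.
\end{equation}
If also $\int_\Omega f\xi=0$, subtracting from the equation for $v$ gives
\begin{equation}\label{diff}
\int_\Omega\big(\psi(\nabla v)-\psi(\nabla z)\big)\cdot\nabla\xi-\lambda\int_\Omega\big(\psi(v)-\psi(z)\big)\xi+\gamma\int_\Omega\psi(z)\xi=\kappa\int_\Sigma|\nabla\varphi|^{p-1}\xi.
\end{equation}

Let $P(X,Y)=(\psi(X)-\psi(Y))\cdot Y-(p-1)\psi(Y)\cdot(X-Y)$. Then
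\begin{equation}\label{taylor}
\Big|P(X,Y)+\frac{2-p}2M(X,Y)\Big|\le C\min\Big\{1,\frac{|X-Y|}{|Y|}\Big\}M(X,Y).
\end{equation}
For $|X-Y|<|Y|/2$ this follows from Taylor's formula and Euler's relation for homogeneous functions. Otherwise $|P|\le C|X-Y|^p\le CM$.

Taking $\xi=\varphi$ in \eqref{diff} and $\xi=w$ in \eqref{flux}, we get
$$
-\gamma\int_\Omega\psi(v)\varphi=(p-1)(a_-^{p-2}-a_+^{p-2})\int_\Sigma|\nabla\varphi|^{p-1}w+\mathcal S,
$$
where
$$
\mathcal S=\sum_\pm\frac1{a_\pm}\int_{\Omega^\pm}\big(P(\nabla v,\nabla z)-\Lambda_LP(v,z)\big).
$$
Here $(p-1)(a_-^{p-2}-a_+^{p-2})=(2-p+o(1))\kappa$. We eliminate the integral over $\Sigma$ by \eqref{diff} with $\xi=w$, and arrive at
\begin{equation}\label{key}
-(1+o(1))\gamma\|\varphi\|^p=(2-p+o(1))\int_\Omega(G-\lambda G_0)+\mathcal S.
\end{equation}
In particular $w\not\equiv0$, so $\mathcal G>0$. We shall show that the right-hand side is positive.

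We use two estimates on cells and, by symmetry, on their mirror images. Let $Q\subset\{t<L\}$ be a cell of size $r$. Then
\begin{equation}\label{cell}
\lambda\int_QG_0\le\varepsilon_0\int_QG_0\le\frac12\int_QG,\qquad\frac1r\int_Q|\psi(\nabla v)-\psi(\nabla z)||w|\le C\int_QG.
\end{equation}
The first estimate holds for all such cells by Lemma \ref{poinc}. The second holds for each fixed $Q$ when $L$ is large, with $C$ independent of $Q$. Indeed, $|\nabla z|\ge cz/r$ on $Q$ by Lemma \ref{profile} (ii), so \eqref{young} and \eqref{poinc1} apply.

\smallskip
\emph{Step 5. The energy does not escape to infinity.} Put
$$
W_L(t,y)=e^{(p-2)kL/2}\,\mathcal G^{-1/2}\,w(t+L,y).
$$
Let $\mathcal A=D\psi(\nabla\phi)$ where $\nabla\phi\ne0$, and let $\mathcal A$ be the identity matrix elsewhere. Then $\mathcal A\ge c>0$ and $\mathcal A\nabla\phi=(p-1)\psi(\nabla\phi)$.

After the shift by $L$, both $e^{-kL}v$ and $e^{-kL}z$ tend to $\phi$ in $C^1(\overline D_\ell)$ for each fixed $\ell$. Hence, on $D_\ell$,
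$$
G/\mathcal G\ge c|\nabla W_L|^2,\qquad G_0/\mathcal G=(p-1+o(1))\phi^{p-2}W_L^2.
$$
Moreover, for each $\epsilon>0$, $G/\mathcal G\ge(1-o(1))\mathcal A\nabla W_L\cdot\nabla W_L$ on $D_\ell\setminus\{0<|\nabla\phi|<\epsilon\}$. Thus $W_L\rightharpoonup W$ in $W^{1,2}(D_\ell)$ for every $\ell$. By Hardy's inequality, $\int_{D_\ell}\phi^{-2}W_L^2$ is bounded, so $\int_{D_\ell}\phi^{p-2}W_L^2\to\int_{D_\ell}\phi^{p-2}W^2$.

The same applies in the other head. With \eqref{cell} we get $\int_\Omega G_0\le C\mathcal G$. Then \eqref{taylor} and \eqref{key} give
\begin{equation}\label{gam}
\gamma\|\varphi\|^p\le C\mathcal G,\qquad\text{and hence}\qquad\gamma\int_\Omega|\psi(z)w|=o(\mathcal G).
\end{equation}

Fix an integer $J\ge3$, and choose $j\in[J,2J)$ with $\int_{Q_j}G\le\mathcal G/J$. Let $\chi(t)$ be $0$ for $t\le j$, $1$ for $t\ge j+1$, and linear in between. Take $\xi=\chi w$ in \eqref{diff}. By \eqref{cell} and \eqref{gam}, for each fixed integer $\ell\ge0$,
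\begin{equation}\label{tail}
\frac12\int_{\{2J<t<L-\ell\}}G+\int_{\{t>L-\ell\}}(G-\lambda G_0)\le\Big(\frac CJ+o(1)\Big)\mathcal G.
\end{equation}
Divide by $\mathcal G$, let $L\to\infty$, and then let $\ell,J\to\infty$. By weak lower semicontinuity,
$$
\int_D\mathcal A\nabla W\cdot\nabla W\le(p-1)\mu\int_D\phi^{p-2}W^2<\infty.
$$
In particular, $W\in W_0^{1,2}(D)$. Put $\phi_\epsilon=\phi+\epsilon$. As $\phi$ and $\nabla\phi$ are bounded, we may test the equation for $\phi$ with $W^2/\phi_\epsilon\in W_0^{1,1}(D)$. This gives
$$
\int_D\phi_\epsilon^2\,\mathcal A\nabla\frac W{\phi_\epsilon}\cdot\nabla\frac W{\phi_\epsilon}=\int_D\mathcal A\nabla W\cdot\nabla W-(p-1)\mu\int_D\frac{\phi^{p-1}}{\phi_\epsilon}W^2.
$$
Letting $\epsilon\to0$ and using Fatou's lemma, we see that $W/\phi$ is constant. Since $\int f_0W=0$, we get $W=0$. Thus the integral of $G_0$ over the heads is $o(\mathcal G)$. Now \eqref{cell} and \eqref{tail} with $\ell=0$, used on both sides, yield
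\begin{equation}\label{tight}
\int_\Omega(G-\lambda G_0)\ge\Big(\frac12-o(1)\Big)\mathcal G,\qquad\int_{\{|t|>2J\}}(G+G_0)\le\Big(\frac CJ+o(1)\Big)\mathcal G.
\end{equation}

\smallskip
\emph{Step 6. The energy does not concentrate at the edge.} In \eqref{diff}, take a fixed smooth $\xi\ge0$ with $\xi(0)>0$, supported in a small ball where $|\nabla z|\ge c$ and $|z|\ge c|t|$. We have
$$
|\psi(X)-\psi(Y)|\le C|Y|^{(p-2)/2}M(X,Y)^{1/2}.
$$
Also, $|t|^{p-2}$ is integrable, and $\gamma\le\gamma^{1/2}\le C\mathcal G^{1/2}$ by \eqref{gam}. Hence $|\kappa|\le C\mathcal G^{1/2}$. Since $G\ge c|\nabla w|^2$ in $Q_0$, the trace inequality gives $\|w\|_{L^2(\Sigma)}\le C\mathcal G^{1/2}$.

Choose $r=2^{-i}$, $J\le i<2J$, with $\int_{\{r<\rho<2r\}}G\le\mathcal G/J$. Let $\chi(\rho)$ be $1$ for $\rho\le r$, $0$ for $\rho\ge2r$, and linear in between. For $\xi=\chi w$, the right-hand side of \eqref{diff} is at most $Cr^{1/2}\mathcal G$. So \eqref{cell} and \eqref{gam} give
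\begin{equation}\label{edge}
\int_{\{\rho<4^{-J}\}}(G+G_0)\le\Big(\frac CJ+o(1)\Big)\mathcal G.
\end{equation}

\smallskip
\emph{Step 7. Conclusion.} On $U=T\cap\{|t|<2J,\ \rho>4^{-J}\}$ we have $w\to0$ in $C^1$, and
$$
|\nabla z|\ge c_J,\qquad|z|\ge c_Jd,\qquad G\ge c_J|\nabla w|^2.
$$
In particular, $|\nabla w|/|\nabla z|\to0$ uniformly on $U$. Next, use $\min\{1,s\}\le s^{(p-1)/2}$ and $G_0\le C|z|^{p-2}w^2$. By \eqref{L1} with $h=w^2$ and $\beta=(3-p)/2<1$,
$$
\int_U\min\Big\{1,\frac{|w|}{|z|}\Big\}G_0\le o(1)\int_Ud^{-(3-p)/2}w^2\le o(1)\int_U|\nabla w|^2=o(\mathcal G).
$$
Outside $U$ we use \eqref{tight} and \eqref{edge}. Since $J$ is arbitrary, \eqref{taylor} gives
$$
\mathcal S=-\frac{2-p}2\int_\Omega(G-\lambda G_0)+o(\mathcal G).
$$
By \eqref{key} and \eqref{tight},
$$
-(1+o(1))\gamma\|\varphi\|^p\ge\Big(\frac{2-p}4-o(1)\Big)\mathcal G>0,
$$
which contradicts $\gamma>0$. Hence $\lambda_f\ge\Lambda_L\ge\lambda_2$ for all large integers $L$.
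\end{proof}

\section{Discussion}\label{sec5}

\begin{enumerate}[label=\arabic*.]
\item The upper bounds come from sign-changing solutions, and the solutions in Theorem \ref{examples} have nonzero normal derivative on $\partial\Omega$. So Theorem \ref{main} is unchanged if $(\mathcal{AMP})$ is weakened to $u\le0$, or strengthened by $\partial_\nu u>0$ on $\partial\Omega$ as in \cite{B}.

\item Proposition \ref{bif} also gives $\lambda_f\le\lambda_2$ for the sources $f\in L^q(\Omega)$, $q>N$, considered in \cite{B}. The weak lower semicontinuity of $f\mapsto\lambda_f$, proved in \cite[Theorem 1.2]{B} under the hypothesis $\lambda_f\le\lambda_2$, therefore holds unconditionally.

\item It is asked in \cite[Section 5]{BDI} whether $\lambda_f\le\lambda_f^*$ persists when $f\ge0$ is relaxed to $\int_\Omega f\varphi_1>0$. It does not, although $\lambda_f\le\lambda_2$ does. Let $p=2$, $\Omega=(0,\pi)$, and $f=\sin x+3\sin2x$. For $\lambda\in(1,4)$ the solution is
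$$
u=\sin x\Big(\frac{6\cos x}{4-\lambda}-\frac1{\lambda-1}\Big),
$$
so $\lambda_f=10/7$. The test function $3\sin x-\sin2x$ gives $\lambda_f^*\le13/10<\lambda_f$.

\item For $1<p<2$ we have not characterized the pairs $(\Omega,f)$ with $\lambda_f=\lambda_2$. In particular, we do not know whether such an $f$ exists when $\Omega$ is a ball and $N\ge2$.
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{AH} W. Allegretto, Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, \emph{Nonlinear Anal.} 32 (1998), 819--830.
\bibitem{B} V. Bobkov, Remarks on the antimaximum principle, arXiv:2608.03460 (2026).
\bibitem{BDI} V. Bobkov, P. Dr\'abek, Y. Ilyasov, Estimates on the spectral interval of validity of the anti-maximum principle, \emph{J. Differential Equations} 269 (2020), 2956--2976; arXiv:1807.06804.
\bibitem{CP} Ph. Cl\'ement, L. A. Peletier, An anti-maximum principle for second-order elliptic operators, \emph{J. Differential Equations} 34 (1979), 218--229.
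\bibitem{CFG} M. Cuesta, D. de Figueiredo, J.-P. Gossez, The beginning of the Fu\v cik spectrum for the $p$-Laplacian, \emph{J. Differential Equations} 159 (1999), 212--238.
\bibitem{DGTU} P. Dr\'abek, P. Girg, P. Tak\'a\v c, M. Ulm, The Fredholm alternative for the $p$-Laplacian: bifurcation from infinity, existence and multiplicity, \emph{Indiana Univ. Math. J.} 53 (2004), 433--482.
\bibitem{FGTT} J. Fleckinger, J.-P. Gossez, P. Tak\'a\v c, F. de Th\'elin, Existence, nonexistence et principe de l'antimaximum pour le $p$-laplacien, \emph{C. R. Acad. Sci. Paris S\'er. I} 321 (1995), 731--734.
\bibitem{FHT} J. Fleckinger, J. Hern\'andez, F. de Th\'elin, Estimate of the validity interval for the antimaximum principle and application to a non-cooperative system, arXiv:1901.03507.
\bibitem{L} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.
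\bibitem{M} J. J. Manfredi, $p$-harmonic functions in the plane, \emph{Proc. Amer. Math. Soc.} 103 (1988), 473--479.
\bibitem{Ta} P. Tak\'a\v c, On the Fredholm alternative for the $p$-Laplacian at the first eigenvalue, \emph{Indiana Univ. Math. J.} 51 (2002), 187--237.
\bibitem{To} P. Tolksdorf, On the Dirichlet problem for quasilinear equations in domains with conical boundary points, \emph{Comm. Partial Differential Equations} 8 (1983), 773--817.
\bibitem{Tr} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, \emph{Comm. Pure Appl. Math.} 20 (1967), 721--747.
\bibitem{V} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, \emph{Appl. Math. Optim.} 12 (1984), 191--202.
\end{thebibliography}

\end{document}
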